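\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dft}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\Rin}{R_{\mathrm{in}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{$\BV$-solutions of the plastic Burgers equation\\-- A short proof by operator splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
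We give a short proof of the theorem of Liu, Thomas, and Titi on the existence of global $\BV$-solutions for the plastic Burgers equation, a one-dimensional model for the momentum balance of sea-ice. No regularization is used. We alternate the entropy semigroup of the inviscid Burgers equation with a projection in $L^2$, which performs one implicit step of the total variation flow. Both maps obey the same comparison inequality, and this inequality yields compactness and Oleinik's entropy condition. Neither map increases the total variation, and the amount by which the projection decreases it bounds the derivative of the stress in $L^2$. The limit stress is then identified by weak-strong convergence. We also show that the proof applies to every datum that admits a solution, that the velocity is unique, and that Oleinik's inequality is strict for data without upward jumps, but not in general.

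\bigskip
{\noindent\bf Keywords:} plastic Burgers equation; total variation flow with advection; operator splitting; Oleinik's entropy condition; sea-ice.\\
{\noindent\bf MSC2020:} 35D30, 35K67, 35L65, 35Q35, 35Q86, 47H20.
\end{abstract}

\section{Introduction}

Hibler's model \cite{Hib79} treats sea-ice as a plastic material. The stress depends on the direction of the strain rate but not on its size, and it is multivalued where the ice moves rigidly. Regularized versions of the model were shown to be well-posed in \cite{LTT22,BDHH22}. The unregularized stress is studied in \cite{DGH25,Sch26} for a momentum balance without advection. To isolate the interaction of advection and plasticity, Liu, Thomas, and Titi \cite{LTT26} considered the \emph{plastic Burgers equation}
\begin{subequations}
\label{CP}
\begin{align}
\dt u+\dx(u^2/2)-\dx R&=0\quad\text{in }(0,\infty)\times\R\,,\\
R&\in\mathrm{Sign}(\dx u)\,,\\
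u(0,\cdot)&=\uin\,,
\end{align}
\end{subequations}
where $\mathrm{Sign}(e)=\{e/|e|\}$ for $e\neq0$ and $\mathrm{Sign}(0)=[-1,1]$.

Their main theorem asserts the existence of a global $\BV$-solution. Its proof smooths the sign and adds a viscosity. It needs an $H^2$-theory for the regularized equation, a series of estimates for $u$, $\dx u$, and $\dt u$ with mollified indicator functions, and a Minty-type argument in the dual of $L^\infty(0,T;L^\infty\cap\BV)$. The purpose of this paper is to prove the theorem without any of these. Besides standard functional analysis and the calculus of $\BV$-functions of one variable, we use only Kruzhkov's theorem for the inviscid Burgers equation.

\subsection{Conservation laws, total variation flow, and operator splitting}

Without the stress, \eqref{CP} is the Burgers equation, whose theory is classical \cite{Ole57,Kru70,Daf00}. Without advection, it is the total variation flow, which is order preserving and contractive in $L^1$ by the work of Andreu, Ballester, Caselles, and Maz\'on \cite{ABCM01}. Chambolle \cite{Cha04} wrote the implicit time step of this flow as a projection; see \cite{BCNO11} for the one-dimensional case. Section \ref{Sec:Plastic} adapts these known arguments to the real line.

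Apart from \cite{LTT26}, the closest earlier work is that of Bouchut, Doyen, and Eymard \cite{BDE14,BDE17}. They combine a scalar conservation law with the total variation flow, prove that entropy solutions are unique, and construct them by a fully discrete splitting scheme of finite volumes and finite elements. The idea of splitting this equation is thus theirs, while fractional steps for conservation laws go back further \cite{CM80}. Their solutions are defined by entropy inequalities, whereas \cite{LTT26} asks for Oleinik's inequality and for bounds on $\dx R$. We use none of their results.

Deriving a one-sided estimate from a comparison principle and a symmetry is an old device as well, cf.\ B\'enilan and Crandall \cite{BC81}. Our contribution is to notice that, if both steps of the splitting are solved exactly in space, these devices give all the properties required in \cite{LTT26} with no error terms in the a priori estimates.

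\subsection{Outline and results of this work}

In Section \ref{Sec:Ex} we alternate the Burgers semigroup $S_h$ with the implicit step $J_h$ of the total variation flow. The proof rests on two observations.
\begin{itemize}
\item Both steps obey one comparison inequality, which is stable under composition and encodes Galilean invariance (Lemma \ref{Lm:Comp}). It gives the bounds on $u$ and Oleinik's condition. Combined with an estimate of the first step, it bounds $\dt u$ and $\dx R$ in $L^\infty(L^1)$.
\item The step $J_h$ lowers the total variation by at least $h\|\dx R\|_{L^2}^2$, and $S_h$ does not raise it. Hence $\dx R$ is bounded in $L^2$, and the stress law passes to the limit directly (Section \ref{Sec:R}).
\end{itemize}
The step $J_h$ is constructed in Section \ref{Sec:Plastic}. Section \ref{Sec:Sharp} shows that the result is sharp and is not needed for the existence proof. The viscoplastic approximation of \cite{LTT26} is not studied here.

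We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $\D v$ for the distributional derivative in $x$, and
\begin{equation}
\label{TV}
\TV(v):=|\D v|(\R)=\sup_{\phi\in\mathrm{C}^1_\mathrm{c},\,|\phi|\le1}\int_\R-v\phi'\dd x=\sup_{a>0}\frac{\|v(\cdot+a)-v\|_1}{a}\,.
\end{equation}
The space $\BV(\R)=\{v\in L^1(\R):\TV(v)<\infty\}$ is contained in $L^2(\R)\cap L^\infty(\R)$. If $\TV(v)<\infty$, we call a Borel function $R:\R\to[-1,1]$ a \emph{stress for $v$} if $R\,\D v=|\D v|$. This is the relation $R\in\mathrm{Sign}(\D v)$ for measures. For $T>0$ let $X:=L^2((0,T)\times\R)$ and $Y:=X\cap L^1(0,T;\BV(\R))$, and define $\Psi:X\to[0,\infty]$ by
\begin{equation*}
\Psi(v):=\int_0^T\TV(v(t))\dd t\;\text{ if }v\in Y\,,\qquad\Psi(v):=\infty\;\text{ otherwise}\,.
\end{equation*}
Measurability in time is always understood with values in $L^1_\loc(\R)$.

\begin{dft}[$\BV$-solution, cf.\ {\cite[Def.\ 1.1]{LTT26}}]
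\label{Def}
A pair $(u,R)$ is a $\BV$-solution of \eqref{CP} if the following conditions hold:
\begin{enumerate}
\item $u(0)=\uin$, and for all $\phi\in\mathrm{C}^\infty_\mathrm{c}([0,\infty)\times\R)$
\begin{equation}
\label{weak}
\int_0^\infty\!\!\int_\R\big(u\,\dt\phi+(u^2/2-R)\,\dx\phi\big)\dd x\dd t+\int_\R\uin\,\phi(0)\dd x=0\,;
\end{equation}
\item $u\in L^\infty(0,\infty;L^\infty(\R)\cap L^2(\R)\cap\BV(\R))\cap\mathrm{C}([0,\infty);L^1(\R))$, $|R|\le1$ a.e., and $t\mapsto\TV(R(t))$ is essentially bounded;
\item for all $t>0$
\begin{equation}
\label{energy}
\tfrac12\|u(t)\|_2^2+\int_0^t\TV(u(s))\dd s\le\tfrac12\|\uin\|_2^2\,;
\end{equation}
\item for all $t>0$, in the sense of distributions,
\begin{equation}
\label{oleinik}
\D u(t)\le1/t\,;
\end{equation}
\item for all $T>0$ the distribution $-\dx R$ belongs to $X$ and is an element of $\partial\Psi(u)$.
\end{enumerate}
\end{dft}

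We call \eqref{oleinik} \emph{strict} if $-\int u(t)\phi'\dd x<\frac1t\int\phi\dd x$ for all $t>0$ and all nonzero $\phi\in\mathrm{C}^\infty_\mathrm{c}(\R)$ with $\phi\ge0$. The hypothesis of \cite[Thm.\ 1.2]{LTT26} is the compatibility condition
\begin{equation}
\label{compat}
\big\|-\dx(\uin^2/2)+\dx\Rin\big\|_1<\infty\,,\qquad\Rin=\dx\uin/|\dx\uin|\,,
\end{equation}
in which the quotient stands for a stress for $\uin$. Since $\uin^2/2$ has finite variation, \eqref{compat} implies that $\Rin$ has finite variation. We assume only this.

\begin{thm}[Existence of $\BV$-solutions]
\label{Main}
Let $\uin\in\BV(\R)$ have a stress $\Rin$ of finite pointwise variation $M$, and set $L:=\|\uin\|_\infty\TV(\uin)$. Then \eqref{CP} has a $\BV$-solution $(u,R)$, which also satisfies
\begin{equation}
\label{bounds}
\|u(t)-u(s)\|_1\le(M+L)|t-s|\,,\quad
\|\dx R\|_{L^\infty(L^1)}\le M+2L\,,\quad
\int_0^\infty\|\dx R\|_2^2\dd t\le\TV(\uin)\,.
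\end{equation}
If $\uin$ has no upward jump, then \eqref{oleinik} is strict.
\end{thm}

Three remarks relate this statement to the wording of \cite{LTT26}. All are justified by Proposition \ref{Sharp}.
\begin{itemize}
\item In \cite{LTT26}, \eqref{oleinik} is written with a strict sign. Theorem \ref{Main} gives this, in particular, whenever $\dx\uin$ in \eqref{compat} is a function. If upward jumps are admitted, the strict inequality is false in general.
\item The condition $R\in L^\infty(0,\infty;\BV(\R))$ in \cite{LTT26} has to be read as a bound on the variation, because $R(t)$ need not be integrable.
\item Our proof applies to every datum for which a $\BV$-solution exists. So no other reading of the quotient in \eqref{compat} can give a stronger existence theorem.
\end{itemize}

\section{Existence of $\BV$-solutions}
\label{Sec:Ex}

Let $\K:=\{R\in H^1_\loc(\R):|R|\le1,\ R'\in L^2(\R)\}$, whose elements we take to be continuous. A function $v\in L^2(\R)$ with $\TV(v)<\infty$ is bounded and vanishes at $\pm\infty$. Hence, for $R\in\K$,
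\begin{equation}
\label{ibp}
-\int_\R R'v\dd x=\int_\R R\dd\D v\le\TV(v)\,,\quad\text{with equality if and only if $R$ is a stress for $v$.}
\end{equation}
The scheme consists of two steps. The first is classical.

\begin{thm}[The Burgers step, {\cite{Kru70}, \cite[Sec.\ 6.2]{Daf00}}]
\label{Burgers}
For every $f\in L^\infty(\R)$ the equation $\dt v+\dx(v^2/2)=0$ has a unique bounded entropy solution $t\mapsto S_tf$ in $\mathrm{C}([0,\infty);L^1_\loc(\R))$ with $S_0f=f$. It solves the equation in the sense of distributions, and
\begin{equation*}
\int_\R(S_tf-S_tg)^+\dd x\le\int_\R(f-g)^+\dd x\quad\text{for all }f,g\in L^\infty(\R),\ t\ge0\,.
\end{equation*}
\end{thm}

The second is described by the next theorem, which we prove in Section \ref{Sec:Plastic}.

\begin{thm}[The plastic step]
\label{Plastic}
Let $h>0$ and $f\in L^2(\R)$. The set $\{f+hQ':Q\in\K\}$ has a unique element of least $L^2$-norm, denoted by $J_hf=f+hR'$ with $R\in\K$. It has the following properties:
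\begin{enumerate}
\item $\TV(J_hf)<\infty$, the function $R$ is a stress for $J_hf$, and
\begin{equation}
\label{J-diss}
\tfrac12\|J_hf\|_2^2+h\,\TV(J_hf)\le\tfrac12\|f\|_2^2\,,\qquad
\TV(J_hf)+h\|R'\|_2^2\le\TV(f)\,.
\end{equation}
\item For all $g\in L^2(\R)$ and $b\ge0$
\begin{equation}
\label{J-comp}
\int_\R(J_hf-J_hg-b)^+\dd x\le\int_\R(f-g-b)^+\dd x\,.
\end{equation}
\item If $f\in\BV(\R)$ has a stress of pointwise variation at most $M$, then
\begin{equation}
\label{J-first}
\|J_hf-f\|_1\le Mh\,.
\end{equation}
\end{enumerate}
\end{thm}

For a time step $h>0$ we define
\begin{equation}
\label{scheme}
u^0:=\uin\,,\qquad u^n:=J_hS_hu^{n-1}=S_hu^{n-1}+h\,\dx R^n\quad\text{for }n\ge1\,,
\end{equation}
so that $R^n\in\K$ is a stress for $u^n$. The next lemma shows that the iterates stay in $\BV(\R)$.

\subsection{Uniform a priori estimates}

\begin{lm}[Comparison inequality]
\label{Lm:Comp}
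Let $P$ be a composition of finitely many maps $S_t$ and $J_h$, and let $s$ be the sum of the times $t$ of its Burgers factors. Then $P$ maps $\BV(\R)$ into itself, and for all $f,g\in\BV(\R)$, $a\in\R$, and $b\ge0$
\begin{equation}
\label{comp}
\int_\R\big(Pf(x+a+bs)-Pg(x)-b\big)^+\dd x\le\int_\R\big(f(x+a)-g(x)-b\big)^+\dd x\,.
\end{equation}
In particular,
\begin{equation}
\label{contr}
\|Pf-Pg\|_1\le\|f-g\|_1\,,\qquad\TV(Pf)\le\TV(f)\,,\qquad\|Pf\|_p\le\|f\|_p\;\text{ for }p=1,2,\infty\,.
\end{equation}
\end{lm}

\begin{proof}
{\bf Proof of \eqref{comp} for one factor: }For $P=J_h$ we have $s=0$, and \eqref{comp} is \eqref{J-comp} because $J_h$ commutes with translations. For $P=S_s$ we use Galilean invariance: $(S_tf)(x+a+bt)-b$ is the entropy solution with datum $f(x+a)-b$. Theorem \ref{Burgers} then gives \eqref{comp}.
\\[1ex]
{\bf Proof that \eqref{comp} implies \eqref{contr}: }Take $b=0$ and add the inequalities for $(f,g,a)$ and $(g,f,-a)$. This gives $\|Pf(\cdot+a)-Pg\|_1\le\|f(\cdot+a)-g\|_1$, and by \eqref{TV} the first two claims follow. Since $P0=0$, adding the inequalities for the pairs $(f,0)$ and $(0,f)$ gives
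\begin{equation*}
\int_\R(|Pf|-b)^+\dd x\le\int_\R(|f|-b)^+\dd x\,.
\end{equation*}
We obtain $p=1$ from $b=0$, $p=\infty$ from $b=\|f\|_\infty$, and $p=2$ by integrating over $b>0$. In particular, each factor maps $\BV(\R)$ into itself.
\\[1ex]
{\bf Proof of \eqref{comp} for compositions: }Let $P_1,P_2$ satisfy \eqref{comp} with times $s_1,s_2$. Apply \eqref{comp} for $P_2$ to $(P_1f,P_1g,a+bs_1)$, and then for $P_1$ to $(f,g,a)$. The result is \eqref{comp} for $P_2P_1$ with time $s_1+s_2$.
\end{proof}

\begin{proposition}[Estimates for the scheme]
\label{Prop:Est}
Under the assumptions of Theorem \ref{Main}, for all $h>0$ and $n\ge1$ we have $\|u^n\|_p\le\|\uin\|_p$ for $p=1,2,\infty$, and
\begin{subequations}
\label{est}
\begin{align}
\label{est-en}
\tfrac12\|u^n\|_2^2+h\sum_{k=1}^n\TV(u^k)&\le\tfrac12\|\uin\|_2^2\,,\\
\label{est-L2}
\TV(u^n)+h\sum_{k=1}^n\|\dx R^k\|_2^2&\le\TV(\uin)\,,\\
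\label{est-S}
\|S_su^{n-1}-u^{n-1}\|_1&\le Ls\quad\text{for }s\ge0\,,\\
\label{est-t}
\|u^n-u^{n-1}\|_1&\le(M+L)h\,,\\
\label{est-R}
\|\dx R^n\|_1&\le M+2L\,.
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
The $L^p$-bounds are contained in \eqref{contr}.
\\[1ex]
{\bf Proof of \eqref{est-en} and \eqref{est-L2}: }Apply \eqref{J-diss} to $f=S_hu^{k-1}$. By \eqref{contr}, $S_h$ increases neither the $L^2$-norm nor the variation. Now sum over $k$.
\\[1ex]
{\bf Proof of \eqref{est-S}: }The Burgers equation gives
\begin{equation}
\label{flux}
S_su^{n-1}-u^{n-1}=-\dx\int_0^s\tfrac12(S_ru^{n-1})^2\dd r\,.
\end{equation}
By \eqref{contr} and $\TV(v^2/2)\le\|v\|_\infty\TV(v)$, the integrand has variation at most $L$.
\\[1ex]
{\bf Proof of \eqref{est-t} and \eqref{est-R}: }By the contraction property in \eqref{contr}, then \eqref{est-S} and \eqref{J-first},
\begin{equation*}
\|u^n-u^{n-1}\|_1\le\|u^1-u^0\|_1\le\|J_hS_h\uin-J_h\uin\|_1+\|J_h\uin-\uin\|_1\le Lh+Mh\,.
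\end{equation*}
This is the only use of the hypothesis on $\Rin$. Since $h\,\dx R^n=u^n-S_hu^{n-1}$, estimate \eqref{est-R} follows from \eqref{est-S} and \eqref{est-t}.
\end{proof}

\subsection{Limit passage $h\to0$ in the weak formulation}

Put $F^n:=\frac1h\int_0^h\frac12(S_su^{n-1})^2\dd s$. Let $u_h,R_h,F_h$ take the values $u^n,R^n,F^n$ for $t\in((n-1)h,nh]$, and let $\hat u_h$ be the piecewise affine interpolant with $\hat u_h(nh)=u^n$.

\begin{proposition}[Convergence of the scheme]
\label{Prop:Conv}
There are a sequence $h\to0$ and a pair $(u,R)$ such that
\begin{subequations}
\label{conv}
\begin{align}
\label{conv-u}
u_h(t)&\to u(t)\;\text{ in }L^1_\loc(\R)\text{ for all }t>0\,,&u_h&\to u\;\text{ in }L^2_\loc([0,\infty)\times\R)\,,\\
\label{conv-R}
R_h&\overset{*}{\rightharpoonup}R\;\text{ in }L^\infty((0,\infty)\times\R)\,,&\dx R_h&\rightharpoonup\dx R\;\text{ in }L^2((0,\infty)\times\R)\,.
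\end{align}
\end{subequations}
The pair satisfies \eqref{bounds} and Items 1--3 of Definition \ref{Def}.
\end{proposition}

\begin{proof}
{\bf Proof of \eqref{conv}: }By \eqref{est-S} and \eqref{est-t}, for all $t>0$,
\begin{equation}
\label{close}
\|\hat u_h(t)-u_h(t)\|_1\le(M+L)h\,,\qquad
\|F_h(t)-u_h(t)^2/2\|_1\le\|\uin\|_\infty(M+2L)h\,.
\end{equation}
The maps $\hat u_h$ are $(M+L)$-Lipschitz in $L^1(\R)$. Their values lie in a bounded subset of $\BV(\R)$, which is relatively compact in $L^1_\loc(\R)$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $L^1_\loc(\R)$ for every $t\ge0$ to a limit $u$ with $u(0)=\uin$. With \eqref{close} and the $L^\infty$-bound this gives \eqref{conv-u}. A further subsequence satisfies \eqref{conv-R}, by $|R_h|\le1$ and \eqref{est-L2}.
\\[1ex]
{\bf Proof of \eqref{bounds} and Items 2--3: }The $L^p$-norms and the variation are lower semicontinuous under $L^1_\loc$-convergence. Thus $u$ inherits the bounds and the Lipschitz constant of $\hat u_h$, and \eqref{energy} follows from \eqref{est-en} by Fatou's lemma. The bounds on $R_h$ and $\dx R_h$ define closed convex sets, so they survive the weak limits \eqref{conv-R}.
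\\[1ex]
{\bf Proof of Item 1: }By \eqref{scheme} and \eqref{flux} we have $\dt\hat u_h=\dx(R_h-F_h)$, that is,
\begin{equation*}
\int_0^\infty\!\!\int_\R\big(\hat u_h\,\dt\phi+(F_h-R_h)\,\dx\phi\big)\dd x\dd t+\int_\R\uin\,\phi(0)\dd x=0\,.
\end{equation*}
By \eqref{conv} and \eqref{close} this converges to \eqref{weak}.
\end{proof}

\subsection{Oleinik's entropy condition}

\begin{proposition}[Oleinik's inequality for the limit]
\label{Prop:Ol}
The limit $u$ satisfies \eqref{oleinik}. The inequality is strict if $\uin$ has no upward jump.
\end{proposition}

\begin{proof}
{\bf Proof of \eqref{oleinik}: }Fix $t>0$. Apply \eqref{comp} with $P=(J_hS_h)^n$, $n=\lceil t/h\rceil$, and $f=g=\uin$. As $h\to0$ we have $nh\to t$, and \eqref{conv-u} gives, for $a\in\R$ and $b\ge0$,
\begin{equation}
\label{shear}
\uin(\cdot+a)-\uin\le b\;\text{ a.e.}\quad\Longrightarrow\quad u(t,\cdot+a+bt)-u(t,\cdot)\le b\;\text{ a.e.}
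\end{equation}
For $a=0$ the premise always holds. Hence $u(t,\cdot+y)-u(t,\cdot)\le y/t$ for all $y>0$, which is \eqref{oleinik}.
\\[1ex]
{\bf Proof of strictness: }Without upward jumps, the finite measure $(\D\uin)^+$ has no atoms. So for every $b>0$ the premise of \eqref{shear} holds with some $a\in(0,b)$. With $y:=a+bt$ we obtain $u(t,\cdot+y)-u(t,\cdot)\le b<y/t$ a.e., and $y$ is as small as we like. Therefore the nonnegative measure $\frac1t\dd x-\D u(t)$ vanishes on no open interval. This is the strict inequality.
\end{proof}

\section{Characterization of the limit $R$}
\label{Sec:R}

Item 5 of Definition \ref{Def} needs $\dx R\in X$. In \cite{LTT26} this derivative is obtained as a functional on $Y$ and then extended to $X$. Such an extension presupposes a bound in terms of the $L^2$-norm. Here the bound is supplied by \eqref{est-L2}, and it also makes the identification immediate.

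\begin{thm}[The stress law in the limit]
\label{Thm:R}
For a.e.\ $t>0$ the function $R(t)$ belongs to $\K$ and is a stress for $u(t)$. Moreover, $-\dx R\in\partial\Psi(u)$ for every $T>0$.
\end{thm}

\begin{proof}
By \eqref{bounds}, $R(t)\in\K$ for a.e.\ $t$. Let $T>0$ and $0\le\chi\in\mathrm{C}^1_\mathrm{c}(\R)$. Since $R_h(t)$ is a stress for $u_h(t)$,
\begin{equation*}
\int_0^T\!\!\int_\R\chi\dd|\D u_h|\dd t=\int_0^T\!\!\int_\R\chi R_h\dd\D u_h\dd t=-\int_0^T\!\!\int_\R u_h\,\dx(\chi R_h)\dd x\dd t\,.
\end{equation*}
The left-hand side is lower semicontinuous under \eqref{conv-u}. On the right-hand side, $u_h$ converges strongly and $\dx(\chi R_h)$ weakly in $L^2((0,T)\times\operatorname{supp}\chi)$. Hence
\begin{equation*}
\int_0^T\!\!\int_\R\chi\dd|\D u|\dd t\le-\int_0^T\!\!\int_\R u\,\dx(\chi R)\dd x\dd t=\int_0^T\!\!\int_\R\chi R\dd\D u\dd t\,.
\end{equation*}
As $|R|\le1$, and $T$ and $\chi$ are arbitrary, this forces $R(t)\,\D u(t)=|\D u(t)|$ for a.e.\ $t$.

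Now \eqref{ibp} gives $\langle-\dx R,v\rangle_X\le\Psi(v)$ for all $v\in X$, with equality for $v=u$. Subtracting, we find $\langle-\dx R,v-u\rangle_X\le\Psi(v)-\Psi(u)$.
\end{proof}

Propositions \ref{Prop:Conv} and \ref{Prop:Ol} and Theorem \ref{Thm:R} together give Theorem \ref{Main}. It remains to construct $J_h$.

\section{The plastic step, Proof of Theorem \ref{Plastic}}
\label{Sec:Plastic}

\begin{lm}[Monotonicity of stresses]
\label{Lm:Mon}
Let $R$ and $Q$ be stresses for $v$ and $w$, and let $\theta\in\mathrm{C}^1(\R)$ be nondecreasing. Then
\begin{equation*}
\int_\R(R-Q)\dd\D\big(\theta(v-w)\big)\ge0\,.
\end{equation*}
\end{lm}

\begin{proof}
With $z:=v-w$, the measure $(R-Q)\,\D z=(|\D v|-Q\,\D v)+(|\D w|-R\,\D w)$ is nonnegative. The chain rule \cite[Thm.\ 3.96]{AFP00} states that $\D(\theta(z))=\tau\,\D z$ with
$\tau(x)=\int_0^1\theta'\big(rz(x+)+(1-r)z(x-)\big)\dd r$, and $\tau\ge0$.
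\end{proof}

\begin{proof}[Proof of Theorem \ref{Plastic}]
The set $\{Q':Q\in\K\}$ is convex. It is also closed in $L^2(\R)$: if $Q_k'$ converges in $L^2(\R)$, we may assume that $Q_k(0)$ converges, and then $Q_k$ converges pointwise to an element of $\K$ whose derivative is the limit of $Q_k'$. By the projection theorem there is a unique element $v:=J_hf=f+hR'$ of least norm.
\\[1ex]
{\bf Proof of 1.: }Minimality means that $-\int vQ'\dd x\le-\int vR'\dd x$ for all $Q\in\K$. By \eqref{TV} it follows that $\TV(v)\le-\int vR'\dd x<\infty$. By \eqref{ibp}, equality holds and $R$ is a stress for $v$. Since $f=v-hR'$,
\begin{equation*}
\tfrac12\|f\|_2^2=\tfrac12\|v\|_2^2+h\,\TV(v)+\tfrac{h^2}2\|R'\|_2^2\,,\qquad
\TV(f)\ge-\int_\R R'f\dd x=\TV(v)+h\|R'\|_2^2\,.
\end{equation*}
This proves \eqref{J-diss}.
\\[1ex]
{\bf Proof of 2.: }Write $J_hg=g+hQ'$ and $z:=J_hf-J_hg$. Let $\theta\in\mathrm{C}^1(\R;[0,1])$ be nondecreasing and vanish on $(-\infty,b]$. Then $\theta(z)$ lies in $L^2(\R)$ and has finite variation, and it is integrable if $b>0$. By \eqref{ibp} and Lemma \ref{Lm:Mon}, $\int(R'-Q')\,\theta(z)\dd x\le0$. Therefore
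\begin{equation*}
\int_\R(z-b)\,\theta(z)\dd x\le\int_\R(f-g-b)\,\theta(z)\dd x\le\int_\R(f-g-b)^+\dd x\,.
\end{equation*}
Letting $\theta$ increase to the indicator function of $(b,\infty)$ gives \eqref{J-comp}.
\\[1ex]
{\bf Proof of 3.: }Let $Q$ be the given stress for $f$. Put $z:=v-f=hR'$ and $w:=\tanh(kz)$ with $k>0$. By \eqref{ibp} and Lemma \ref{Lm:Mon},
\begin{equation*}
\int_\R zw\dd x=-h\int_\R R\dd\D w\le-h\int_\R Q\dd\D w\le Mh\,.
\end{equation*}
For the last step note that $\D w(\R)=0$, and that $|\D w(I)|\le\|w\|_\infty\le1$ for every half-line $I$. By its Jordan decomposition, $Q$ is a constant plus a signed superposition of indicator functions of half-lines, of total weight at most $M$. Letting $k\to\infty$ gives \eqref{J-first}.
\end{proof}

\section{Sharpness of Theorem \ref{Main}}
\label{Sec:Sharp}

Statement 1 below describes the admissible data as a generalized domain in the sense of Crandall \cite{Cra73}. The proof of Statement 2 is Vol'pert's argument \cite{Vol67}; for entropy solutions, uniqueness is due to \cite{BDE14,BDE17}.

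\begin{proposition}[Admissible data, uniqueness, and a counterexample]
\label{Sharp}
Let $\uin\in\BV(\R)$.
\begin{enumerate}
\item A $\BV$-solution exists if and only if $\sup_{h>0}h^{-1}\|J_h\uin-\uin\|_1<\infty$.
\item Any two $\BV$-solutions have the same velocity $u$.
\item The datum $\uin(x)=\sgn(x)\min\{1,(2-|x|)^+\}$ satisfies \eqref{compat}. For each of its $\BV$-solutions, \eqref{oleinik} is not strict and $R(t)\notin L^1(\R)$ for a.e.\ $t<3/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(u,R)$ be any $\BV$-solution. Testing Item 5 with $0$ gives $\Psi(u)\le\langle-\dx R,u\rangle_X$. By \eqref{ibp}, $R(t)\in\K$ is thus a stress for $u(t)$ for a.e.\ $t$.
\\[1ex]
{\bf Proof of 1.: }The condition is sufficient because it is all that was used in proving \eqref{est-t}. Conversely, Item 2 and \eqref{J-first} give a constant $C$ with $\|J_hu(t)-u(t)\|_1\le Ch$ for all $h$ and a.e.\ $t$. Let $t\to0$, using $u\in\mathrm{C}([0,\infty);L^1(\R))$ and \eqref{contr}.
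\\[1ex]
{\bf Proof of 2.: }Let $(v,Q)$ be a second solution, and set $w:=u-v$ and $c:=(u+v)/2$. By the equation, $u$ and $v$ are locally of bounded variation in $(t,x)$, and $\dt w+\dx(cw)=\dx(R-Q)$. We claim that
\begin{equation}
\label{kato}
\mu:=\dt|w|+\dx(c|w|)\le\sgn(w)\,\dx(R-Q)\,,\quad\text{where }\sgn(0):=0\,.
\end{equation}
Off the jump set of $(u,v)$, the ordinary chain and product rules hold, and the derivative of $w$ vanishes on $\{w=0\}$ \cite[Sec.\ 3.9--3.10]{AFP00}. So \eqref{kato} holds there with equality.

On the jump set, let $(\nu_t,\nu_x)$ be the normal and $[\,\cdot\,]$ the jump in its direction. Since $\dx R$ and $\dx Q$ are functions, $\nu_t[u]+\nu_x[u^2/2]=0$ holds $\mathcal{H}^1$-a.e., and likewise for $v$. Thus $\nu_x\ne0$, and we choose $\nu_x>0$. With $s:=-\nu_t/\nu_x$, neither $(u-s)^2$ nor $(v-s)^2$ jumps, and by \eqref{oleinik} we have $[u]\le0$ and $[v]\le0$. The density of $\mu$ is
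\begin{equation*}
\nu_x\big[(c-s)|w|\big]=\nu_x\,\kappa\,[\sgn w]\,,\qquad\kappa:=\tfrac12\big((u-s)^2-(v-s)^2\big)\,.
\end{equation*}
If $\kappa>0$, then $\sgn w=\sgn(u-s)$ on both sides, so $[\sgn w]\le0$. If $\kappa<0$, then $\sgn w=-\sgn(v-s)$, so $[\sgn w]\ge0$. Hence the density is nonpositive, which proves \eqref{kato}.

The functions $w$, $cw$, and $\dx(R-Q)$ lie in $L^\infty(L^1)$, so we may integrate \eqref{kato} in $x$. By \eqref{ibp} and Lemma \ref{Lm:Mon},
\begin{equation*}
\frac{\mathrm{d}}{\mathrm{d}t}\|w\|_1\le\lim_{k\to\infty}\int_\R\tanh(kw)\,\dx(R-Q)\dd x\le0
\end{equation*}
in the sense of distributions. Since $\|w(t)\|_1\to0$ as $t\to0$, we conclude that $w=0$.
\\[1ex]
{\bf Proof of 3.: }The function $\Rin(x):=\max\{1-2|x|,-1\}$ is a stress for $\uin$. Both $\Rin$ and $\uin^2/2$ are Lipschitz and constant for $|x|\ge2$, so \eqref{compat} holds. For $0<t<3/4$ put $m(t):=2-\sqrt{1+4t}$ and
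\begin{equation*}
u(t,x):=\sgn(x)\min\Big\{\frac{|x|}t,\;m(t),\;\frac{(2-|x|)^+}{1-t}\Big\}\,.
\end{equation*}
This function has two plateaus $mt\le|x|\le mt+2-m$. Let $R(t)$ be continuous, equal to $1$ between the plateaus, affine on them, and equal to $-1$ beyond them. For $t\ge3/4$ put $u=R=0$.

The function $u$ is locally Lipschitz for $t>0$. Off the plateaus it solves the Burgers equation and $\dx R=0$. On the plateaus the equation reads $\dot m=-2/(2-m)$, which is true. Moreover, $R(t)$ is a stress for $u(t)$, and $\dx u\le1/t$. Items 3 and 5 follow from the equation and \eqref{ibp}, so $(u,R)$ is a $\BV$-solution.

For $t<3/4$ we have $\dx u=1/t$ on $|x|<mt$, and $R=-1$ for $|x|\ge2$. By Statement 2, every $\BV$-solution has this velocity, and hence the same $\dx R$. Since $R(t)$ attains both values $\pm1$, the constraint $|R|\le1$ determines $R(t)$ as well.
\end{proof}

\end{document}
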